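\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}

\title{Roberts' characterization and disjoint unit $d$-interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disjoint unit $d$-interval graph is an intersection graph of sets that each consist of $d$ pairwise disjoint unit intervals. By a theorem of Roberts, for $d=1$ these are the $K_{1,3}$-free interval graphs. Ard\'evol Mart\'inez, Rizzi, Saffidine, Sikora and Vialette proved that every $K_{1,2d+1}$-free interval graph is a unit $d$-interval graph if the intervals of a vertex may overlap. They showed that this fails if the intervals must be disjoint, and left the disjoint case open.

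For every $d\geq 2$, we prove that all $K_{1,2d-1}$-free interval graphs are disjoint unit $d$-interval graphs, and that some $K_{1,2d}$-free interval graph is not. Thus disjointness costs at most one extra interval per vertex, and this is optimal for every claw number at least three. We also prove that, for every $d\geq 2$, deciding whether an interval graph is a disjoint unit $d$-interval graph is NP-complete.
\end{abstract}

\section{Introduction}

An interval graph records which members of a finite family of real intervals intersect. Allowing each vertex a union of $d$ intervals gives the \emph{$d$-interval graphs}~\cite{GW,TH}, which model tasks performed in several stages and paired segments of biological sequences~\cite{BHNSS,V}. Such a graph is \emph{unit} if all the intervals can be given length one. There are two conventions, according to whether the $d$ intervals of a vertex may overlap or must be \emph{disjoint}. They define the same graphs when lengths are unrestricted, but different graphs in the unit case~\cite{ARSSV}.

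For every $d\geq 2$, it is NP-complete to recognize $d$-interval graphs~\cite{WS} and disjoint unit $d$-interval graphs~\cite{ARSV}. For $d=1$ there is a simple answer: Roberts~\cite{R} proved that an interval graph is a unit interval graph exactly when it has no induced $K_{1,3}$. The corresponding obstruction for unit $d$-interval graphs is $K_{1,2d+1}$, and one may ask whether it is the only obstruction among interval graphs.

Dur\'an et al.~\cite{D} announced a positive answer for disjoint intervals. Ard\'evol Mart\'inez, Rizzi, Saffidine, Sikora and Vialette~\cite{ARSSV} then proved that the answer is positive if overlaps are allowed, but negative for disjoint intervals. They obtained disjoint representations under an additional hypothesis, the absence of certain maximal $3$-claws. They asked whether the interval graphs that have a disjoint representation can be characterized in another way, or at least recognized in polynomial time.

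In this paper, we determine the largest star whose exclusion guarantees a disjoint representation, with no additional hypothesis. It is $K_{1,2d-1}$, for every $d\geq 2$. In particular, even $K_{1,4}$-free interval graphs need not be disjoint unit $2$-interval graphs. We then answer the recognition question: the problem is NP-complete for every $d\geq 2$. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
interval graphs that are & unit $d$-interval? & disjoint unit $d$-interval?\\ \hline
$K_{1,2d-1}$-free & always \cite{ARSSV} & always (Theorem~\ref{thm:upper})\\
$K_{1,2d}$-free & always \cite{ARSSV} & not always (Theorem~\ref{thm:lower})\\
$K_{1,2d+1}$-free & always \cite{ARSSV} & not always \cite{ARSSV}; NP-complete (Theorem~\ref{thm:hard})
\end{tabular}
\caption{The two conventions compared, for $d\geq 2$.}
\label{tab}
\end{table}

Two ideas come from~\cite{ARSSV}. One is to cut each interval into subintervals, the centers of maximal $3$-claws being the only difficulty. The other is that the center of a $K_{1,2d}$ has almost no freedom in a representation. Our positive result also relies on a theorem of Fishburn~\cite{F} on interval lengths.

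The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:upper} constructs the representations, and Section~\ref{sec:lower} shows that the construction is optimal. Section~\ref{sec:hard} proves NP-completeness, and Section~\ref{sec:end} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

All intervals are closed, and $l(I)$ and $r(I)$ are the left and right endpoints of $I$. We identify the vertices of an interval graph with their intervals. A graph is \emph{$K_{1,t}$-free} if it has no induced star with $t$ leaves. Its \emph{claw number} is the largest number of leaves of an induced star.

A \emph{$d$-representation} of a graph assigns to each vertex $d$ pairwise disjoint unit intervals, called its \emph{pieces}, so that two vertices are adjacent if and only if a piece of one meets a piece of the other. The graphs that have one are the \emph{disjoint unit $d$-interval graphs}. It is enough to give each vertex at most $d$ pieces, since isolated pieces can be added.

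The $2d$ endpoints of the pieces of a vertex are its \emph{ends}. A vertex \emph{covers} an end if one of its pieces contains that end. The following facts hold because no piece lies in the interior of another.

\begin{observation}\label{obs}
If two pieces meet, then each contains an end of the other. Hence every neighbor of a vertex $v$ covers an end of $v$. Vertices that cover the same end are pairwise adjacent. In particular, a graph with a $d$-representation is $K_{1,2d+1}$-free.
\end{observation}

We use the next result, which is stated in the cited works in the equivalent language of interval orders. The algorithm is due to Boyadzhiyska, Isaak and Trenk.

\begin{theorem}[Fishburn~\cite{F}; see also~\cite{BIT}]\label{thm:fishburn}
Let $k\geq 1$ be an integer. An interval graph has an interval representation with all lengths in $[1,k]$ if and only if it is $K_{1,k+2}$-free. Such a representation can be found in polynomial time.
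\end{theorem}

\section{$K_{1,2d-1}$-free interval graphs}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $d\geq 2$, every $K_{1,2d-1}$-free interval graph is a disjoint unit $d$-interval graph. A $d$-representation can be constructed in polynomial time.
\end{theorem}

The idea is to use two copies of the line. The first displays all edges except some of those at the right endpoint of a short interval. The second works at half the scale and displays the missing edges.

\begin{proof}
For $d=2$ this follows from Theorem~\ref{thm:fishburn} with $k=1$. Let $d\geq 3$, and take an interval representation with lengths in $[1,2d-3]$. An interval $I$ of length $\ell$ receives the following subintervals.
\begin{itemize}
\item \emph{First line.} If $\ell\leq 2$, take $[l(I),l(I)+1]$. Otherwise let $t=\lceil(\ell+1)/2\rceil$, so that $2\leq t\leq d-1$ and $t<\ell\leq 2t-1$. Take $t$ evenly spaced unit intervals, the first starting at $l(I)$ and the last ending at $r(I)$. The gaps between them have length $(\ell-t)/(t-1)\in(0,1]$.
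\item \emph{Second line.} Take $[l(I),l(I)+\frac12]$. If $1<\ell\leq 2$, also take $[r(I)-\frac12,r(I)]$, which is disjoint from it.
\end{itemize}
Dilate the second line by a factor of two, and place the two families far apart on one line. Each vertex now has at most $\max\{d,3\}=d$ pairwise disjoint unit pieces.

No new adjacency is created, as only subintervals were taken. Suppose that $l(I)\leq l(J)\leq r(I)$. If $I$ has length more than $2$, then $[l(J),l(J)+1]$ does not fit in a gap of $I$, so it meets a piece of $I$ on the first line. They also meet there if $l(J)\leq l(I)+1$. In the remaining case, $I$ has length in $(1,2]$ and $r(I)-1<l(J)\leq r(I)$. Then $[l(J),l(J)+\frac12]$ meets $[r(I)-\frac12,r(I)]$ on the second line.
\end{proof}

\section{$K_{1,2d}$-free interval graphs}\label{sec:lower}

In a $K_{1,2d}$-free graph, every vertex has one end more than its independent sets of neighbors require. We show that this is not enough.

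\begin{theorem}\label{thm:lower}
For every $d\geq 2$, there is a $K_{1,2d}$-free interval graph that is not a disjoint unit $d$-interval graph.
\end{theorem}

We take a dense family of intervals and use Ramsey's theorem to make its representation regular. Disjointness then forces each long interval to waste its spare end, after which one type of edge cannot be displayed.

Let $k=2d-2$. Let $\F$ consist of the following intervals, where $i\in\mathbb{Z}$ and the \emph{parameters} $s,t$ are rationals in $(0,1)$:
\[
m_i(s)=[i+s,\,i+1+s],\qquad w_i(s,t)=[i+s,\,i+1+t]\ \ (s<t),\qquad v_i(s)=[i+s,\,i+k+s].
\]
We call the $w_i(s,t)$ \emph{short} and the $v_i(s)$ \emph{long}. The family is invariant under $x\mapsto -x$. All lengths lie in $[1,k]$, so every finite subfamily defines a $K_{1,2d}$-free interval graph. Suppose, for a contradiction, that each of these graphs has a $d$-representation.

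Number the pieces of each vertex from $1$ to $d$. The \emph{type} of an end records the letter ($m$, $w$ or $v$) and index $i$ of its vertex, the number of its piece, and whether it is a left or a right end.

\begin{claim}\label{cl:ramsey}
Each member of $\F$ can be given $d$ pairwise disjoint intervals, again called pieces, such that:
\begin{enumerate}
\item two members intersect if and only if they have pieces that meet;
\item all ends are distinct, and no piece contains another;
\item (homogeneity) the order of two ends depends only on their types and on the relations $<$, $=$, $>$ among the parameters of their vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $n$ and a large finite set $S$ of parameters. Take a $d$-representation of the members with $|i|\leq n$ and parameters in $S$. After a small perturbation and a rescaling, its ends are distinct. Color each $6$-subset of $S$ by the order of the ends of the members whose parameters lie in that subset, naming parameters by their ranks.

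By Ramsey's theorem there is a monochromatic set of $11$ parameters. Let $S'$ consist of its six smallest elements. Every nonempty subset of $S'$ can be completed to a $6$-subset using the other five elements, without changing ranks. So on $S'$ the order of ends follows a rule of the form (3).

There are finitely many such rules for each $n$. By K\"onig's lemma, there is a rule for all $i\in\mathbb{Z}$ whose restriction to each range $|i|\leq n$ occurs on six parameters in some $d$-representation. Apply it to all of $\F$. Three members involve at most six parameters, and whether two members intersect depends only on their letters, their indices and the relations among their parameters. The rule therefore defines a linear order on the ends with the required properties. Embed this countable order in $\mathbb{R}$.
\end{proof}

We work with these pieces from now on. Observation~\ref{obs} still applies by (2). The members that cover an end $e$ pairwise intersect, so they have a common point. Fix one and call it the \emph{position} of $e$. Thus any member that covers an end contains its position.

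Let $v=[a,a+k]$ be long, and let $c_1\leq\dots\leq c_{2d}$ be the positions of its ends. They lie in $v$, and every neighbor of $v$ contains one of them. Since the left endpoints of the $m_i(s)$ are dense in $\mathbb{R}$,
\begin{equation}\label{eq:gaps}
c_1=a,\qquad c_{2d}=a+k,\qquad c_{h+1}-c_h\leq 1\quad(1\leq h<2d).
\end{equation}

Fix $i$ and a piece number, and let $X(s)$ be that piece of $m_i(s)$, or that piece of $v_i(s)$. We call $X$ a \emph{track}. By homogeneity, $X(s)$ moves strictly monotonically as $s$ increases. The end on the side towards which it moves is \emph{leading}, and the other is \emph{trailing}.

\begin{claim}\label{cl:lead}
Let $X$ and $Y$ be tracks. Suppose that $Y(t)$ meets $X(s)$ for $t<s$ but not for $t>s$. Then any two pieces of $X$ meet, and for $t<s$ the piece $Y(t)$ contains the leading end of $X(s)$ but not the trailing end. The same holds with the inequalities reversed and the two ends exchanged.
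\end{claim}

\begin{proof}
Three pieces of $X$ that meet $Y(t)$ cannot be pairwise disjoint. So by homogeneity any two pieces of $X$ meet. Say that $X$ moves to the right, and let $s'<t<s$. Since $Y(t)$ meets $X(s)$ and misses $X(s')$, it lies to the right of $X(s')$, which contains the left end of $X(s)$. The reversed statement is symmetric.
\end{proof}

The next claim uses the fact that $k$ is even.

\begin{claim}\label{cl:parity}
Let $v=v_i(s)=[a,a+k]$. If $c_3\leq a+1$, then only one piece of $v$ has an end with position less than $a+1$.
\end{claim}

\begin{proof}
By~\eqref{eq:gaps}, $c_h=a+h-2$ for all $h\geq 3$. For $2\leq j\leq k$, let $e_j$ be the end with position $a+j$. Fix $j$, and let $X(s)$ be the piece with end $e_j$. We show that its other end has position $a+j\pm1$.

The members $m_{i+j}(t)$ with $t<s$, and $m_{i+j-1}(t)$ with $t>s$, are neighbors of $v$ that contain no $c_h$ other than $a+j$. So they cover $e_j$. Suppose that $e_j$ is trailing. Choose a track $Y$ of $m_{i+j}$ with $e_j\in Y(t)$ for $t<s$. By Claim~\ref{cl:lead}, $Y(t)$ also meets $X(s)$ for $t>s$. For such $t$ we have $a+j\notin m_{i+j}(t)$, so $Y(t)$ contains the other end of $X(s)$. The position of that end lies in $m_{i+j}(t)$ for all $t>s$, and is therefore $a+j+1$. If $e_j$ is leading, the same argument gives a position that lies in $m_{i+j-1}(t)$ for all $t<s$, and is therefore $a+j-1$.

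It follows that $e_k$ shares a piece with $e_{k-1}$, then $e_{k-2}$ with $e_{k-3}$, and so on, until $e_2$ shares a piece with an end at position $a+1$. This accounts for $k/2=d-1$ pieces.
\end{proof}

If two different pieces of $v$ had an end at position $a$, then $c_3\leq a+1$ by~\eqref{eq:gaps}, contrary to Claim~\ref{cl:parity}. So exactly one piece $L(v)$ has such an end. By symmetry, exactly one piece $R(v)$ has an end at position $a+k$. Write
\[
L_i(s)=L(v_i(s)),\qquad R_i(t)=R(v_{i-k}(t)).
\]
These belong to the long members that start at $i+s$ and end at $i+t$, respectively.

For $s<t$ these two members intersect. By homogeneity, an end of $v_i(s)$ of a fixed type lies in a piece of $v_{i-k}(t)$ with a fixed number, for all $s<t$. The position of that end is at most $i+t$ for every $t>s$, so it equals $i+s$. Hence the piece of $v_i(s)$ involved is $L_i(s)$, and likewise the other piece is $R_i(t)$. Thus $L_i$ and $R_i$ are tracks, and
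\begin{equation}\label{eq:touch}
\text{$R_i(t)$ meets $L_i(s)$ for $t>s$, but not for $t<s$.}
\end{equation}
The same argument, applied to the end of the long member, shows that each short $w=w_i(s,s')$ has pieces $L(w)$ and $R(w)$ that meet $R_i(t)$ and $L_{i+1}(t)$, respectively, whenever $s<t<s'$.

\begin{claim}\label{cl:order}
Consider the short and long members $x$ that start in $(i,i+1)$. Either $L(x)$ precedes $L(x')$ whenever $x$ starts before $x'$, or it follows $L(x')$ whenever $x$ starts before $x'$. The same holds for the pieces $R(x)$ and the right endpoints.
\end{claim}

\begin{proof}
Say that $R_i$ moves to the right. Let $x$ and $x'$ start at $i+s<i+s'$. Choose $t$ slightly larger than $s$, and $t'$ slightly larger than $s'$. The piece $R_i(t)$ misses $L(x')$ and precedes $R_i(t')$, which meets $L(x')$. So $R_i(t)$ lies entirely to the left of $L(x')$. As it meets $L(x)$, the piece $L(x)$ precedes $L(x')$. The other cases are symmetric.
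\end{proof}

\begin{claim}\label{cl:only}
Let $v=v_i(s)=[a,a+k]$. Only $L(v)$ has an end with position less than $a+1$, and only $R(v)$ has an end with position greater than $a+k-1$.
\end{claim}

\begin{proof}
Any two pieces of $L_i$ meet, by~\eqref{eq:touch} and Claim~\ref{cl:lead}. Let $w$ be a short member that starts in $(i,i+1)\setminus\{a\}$. By Claim~\ref{cl:order}, $L(w)$ contains one end of $L(v)$ if $w$ starts before $a$, and the other end if $w$ starts after $a$. In both cases $w$ can be chosen to end arbitrarily close to $a+1$. So both ends of $L(v)$ have position at most $a+1$. An end of another piece with position less than $a+1$ would now contradict Claim~\ref{cl:parity}. The second statement is symmetric.
\end{proof}

\begin{claim}\label{cl:half}
The piece $R_{i+1}(t)$ meets $L_i(s)$ for $t<s$, but not for $t>s$.
\end{claim}

\begin{proof}
For $t<s$, the two long members intersect in an interval of length less than one. By Claim~\ref{cl:only}, their edge can only be displayed by $R_{i+1}(t)$ and $L_i(s)$.

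Suppose that these pieces also meet for some, and hence all, $t>s$. Let $w$ be a short member with index $i$. By Claim~\ref{cl:order}, $L(w)$ lies between two pieces of $L_i$, and $R(w)$ lies between two pieces of $R_{i+1}$. Choose these four pieces with distinct parameters. Both of the former meet both of the latter, so $L(w)$ meets $R(w)$. Since the pieces of $w$ are disjoint, $L(w)=R(w)$.

Now take $s_1<\dots<s_6$ and the members $w_i(s_1,s_4)$, $w_i(s_2,s_6)$, $w_i(s_3,s_5)$. By Claim~\ref{cl:order}, the middle one of their pieces $L(w)$ belongs to the second member, whereas the middle one of their pieces $R(w)$ belongs to the third. This is a contradiction.
\end{proof}

We can now finish the proof. By Claims~\ref{cl:lead} and~\ref{cl:half}, the leading end of $L_i(s)$ lies in $R_{i+1}(t)$ for every $t<s$, so its position is at most $i+1$. By~\eqref{eq:touch} and Claim~\ref{cl:lead}, the trailing end has position $i+s$. Symmetrically, both ends of $R_{i+1}(t)$ have position at least $i+1$. This holds for every $i$.

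Hence $v_i(s)$ satisfies $c_{2d-1}\geq i+k$, and~\eqref{eq:gaps} gives $c_3\geq i+k-(2d-4)=i+2$. So every end of $v_i(s)$ other than those of $L_i(s)$ has position at least $i+2$. Symmetrically, every end of $v_{i+1-k}(t)$ other than those of $R_{i+1}(t)$ has position at most $i$. For $t>s$, these two members intersect in $[i+s,i+1+t]\subset(i,i+2)$. Their edge must therefore be displayed by $L_i(s)$ and $R_{i+1}(t)$, contrary to Claim~\ref{cl:half}. This proves Theorem~\ref{thm:lower}.

\begin{corollary}\label{cor}
Let $G$ be an interval graph with claw number $\psi\geq 3$. The least $d$ for which $G$ is a disjoint unit $d$-interval graph is $\lceil\psi/2\rceil$ or $\lceil\psi/2\rceil+1$. Both values occur for every $\psi\geq 3$.
\end{corollary}

\begin{proof}
The bounds follow from Observation~\ref{obs} and Theorem~\ref{thm:upper}. The star $K_{1,\psi}$ attains the smaller value. Its disjoint union with the graph of Theorem~\ref{thm:lower} for $d=\lceil\psi/2\rceil$ attains the larger.
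\end{proof}

\section{Recognition}\label{sec:hard}

In this section, we show that it is hard to decide between the two values in Corollary~\ref{cor}.

\begin{theorem}\label{thm:hard}
For every $d\geq 2$, it is NP-complete to decide whether an interval graph is a disjoint unit $d$-interval graph, even if the graph is $K_{1,2d+1}$-free.
\end{theorem}

The order of the ends of a $d$-representation is a certificate, since proper and unit interval graphs coincide~\cite{R}. So the problem is in NP. For hardness we reduce from 3-SAT. A \emph{frame} forces the first and last pieces of all vertices into one rigid arrangement. Inside it, \emph{lanes} carry Boolean values from left to right, and four gadgets impose clauses on them.

\subsection*{The frame}

Let $D=2d-1$. The endpoints of our intervals are pairs $(j,h)$, ordered lexicographically. We call the integer $j$ the \emph{column} and $h\in[-M,M]$ the \emph{height}. The \emph{post} $p_j$ is the interval $[(j,-M),(j,M)]$. Every other vertex runs from a column $j$ to column $j+1$ (a \emph{link}), to column $j+2$ (a \emph{bridge}), or to column $j+D$ (a \emph{long} vertex). A link or bridge \emph{at height $H$} starts at height $H+1$ and ends at height $H-1$. Thus successive links and bridges at the same height are nonadjacent.

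The frame consists of:
\begin{itemize}
\item the posts $p_j$, for $-D\leq j\leq n+D$;
\item links $q_j$ at height $0$ from column $j$ to column $j+1$, for $-1\leq j\leq n$;
\item long vertices $f_j=[(j,-M),(j+D,-M)]$ and $f'_j=[(j-D,M),(j,M)]$, for $0\leq j\leq n$.
\end{itemize}
All other vertices are called \emph{inner}. They lie strictly between columns $0$ and $n$.

In a $d$-representation, a long vertex $t$ has $2d$ ends and is adjacent to $2d$ pairwise nonadjacent posts. So each of these posts $p_i$ covers exactly one end of $t$, which we denote by $e_i(t)$, and these are all the ends of $t$. Any vertex that covers $e_i(t)$ meets column $i$.

\begin{lemma}\label{lem:frame}
Given a $d$-representation, there are numbers $\lambda(a)$ and $\rho(a)$, for all inner vertices $a$, with the following properties.
\begin{enumerate}
\item[(a)] Let $a$ end in the column where $b$ starts. If they are nonadjacent, then $\rho(a)<\lambda(b)$. If they are adjacent and one of them is long, then $\lambda(b)\leq\rho(a)$.
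\item[(b)] If $a$ is a link or a bridge, then $\lambda(a)\leq\rho(a)$.
\item[(c)] Let $t$ be long, from column $j$ to column $j'$. If $b$ starts in column $j+1$ and covers $e_{j+1}(t)$, then $\lambda(b)\leq\lambda(t)$. If $a$ ends in column $j'-1$ and covers $e_{j'-1}(t)$, then $\rho(t)\leq\rho(a)$.
\item[(d)] Let $u$ and $v$ be long, where $u$ ends in column $c+2$ and $v$ starts in column $c$. Then $v$ covers $e_c(u)$, or $u$ covers $e_{c+2}(v)$, or $\rho(u)\leq\lambda(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pieces of the posts are pairwise disjoint, so they are linearly ordered. Each piece of a long vertex meets exactly two of them, and these are consecutive. If two pieces of long vertices meet, then one contains an end of the other, so they meet a common piece of a post.

Let $F_j$ be the piece of $f_j$ with end $e_j(f_j)$, and let $F'_j$ be the piece of $f'_j$ with end $e_j(f'_j)$. The vertices $f_j$ and $f'_j$ are adjacent and share only column $j$. Hence $e_j(f_j)\in F'_j$ and $e_j(f'_j)\in F_j$, and both ends lie in the same piece $P_j$ of $p_j$. The nonadjacent links $q_{j-1}$ and $q_j$ cover $e_j(f_j)$ and $e_j(f'_j)$, respectively. So $q_{j-1}$ meets $F'_j$ and covers its other end, which must be $e_{j-1}(f'_j)$. Likewise, the other end of $F_j$ is $e_{j+1}(f_j)$. Thus the two pieces of posts next to $P_j$ belong to $p_{j-1}$ and $p_{j+1}$.

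The vertices $f_j$ and $f'_{j+1}$ share only columns $j$ and $j+1$, so $F_j$ meets $F'_{j+1}$. The piece of a post that they both meet is $P_j$ or $P_{j+1}$. In either case $P_j$ and $P_{j+1}$ are consecutive. After a reflection, we may assume that $P_0,\dots,P_n$ appear consecutively from left to right. Then $e_j(f_j)=l(F_j)\leq r(F'_j)=e_j(f'_j)$.

Let $a$ be an inner vertex from column $j$ to column $j'$. It is adjacent to $f'_j$ and to $f_{j'}$, so it has a piece $L(a)$ containing $r(F'_j)$ and a piece $R(a)$ containing $l(F_{j'})$. Put
\[
\lambda(a)=l(L(a))-j,\qquad \rho(a)=r(R(a))-j'.
\]
The piece $R(a)$ is the rightmost piece of $a$ that meets $P_{j'}$. Indeed, one further to the right would meet $F_{j'}$ without containing its left end, so it would contain $e_{j'+1}(f_{j'})$, which is impossible. Similarly, $L(a)$ is the leftmost piece of $a$ that meets $P_j$. If $a$ is long, then $L(a)$ meets $P_j$ and $P_{j+1}$, so
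\[
L(a)=[e_j(a),e_{j+1}(a)],\qquad\text{and likewise}\qquad R(a)=[e_{j'-1}(a),e_{j'}(a)].
\]

(a) Let $j$ be the common column. If $a$ and $b$ are nonadjacent, then $R(a)$ and $L(b)$ are disjoint and contain $l(F_j)$ and $r(F'_j)$, respectively. So $R(a)$ lies to the left of $L(b)$. If they are adjacent and $b$ is long, then $a$ covers $e_j(b)=l(L(b))\in P_j$, whence $l(L(b))\leq r(R(a))$. The case where $a$ is long is symmetric.

(b) The pieces $L(a)$ and $R(a)$ meet $P_j$ and $P_{j'}$, respectively. Since distinct pieces of $a$ are disjoint, either they are equal or $L(a)$ lies entirely to the left of $R(a)$. For a bridge they are not equal, as $P_{j+1}$ lies between $P_j$ and $P_{j+2}$. In all cases $r(R(a))-l(L(a))\geq j'-j$.

(c) A piece of $b$ contains $r(L(t))\in P_{j+1}$, so $l(L(b))\leq l(L(t))+1$. The second statement is symmetric.

(d) Take a piece of $u$ and a piece of $v$ that meet. Each contains an end of the other, with index $c$, $c+1$ or $c+2$. If the first two alternatives fail, these pieces are $R(u)$ and $L(v)$. So $l(R(u))\leq r(L(v))$, which is the third alternative.
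\end{proof}

\subsection*{Lanes and gadgets}

A \emph{lane} $A$ has a height $H=H_A$, which is a positive multiple of $10$ with $H\leq M-10$. It has columns $J_0<\dots<J_k$, called \emph{junctions}, where $k\geq 2$ and $J_i-J_{i-1}=D$. Its vertices are:
\begin{itemize}
\item the long vertices $[(J_{i-1},H-2),(J_i,H+2)]$, for $1\leq i\leq k$;
\item for each of them, a \emph{chain} of $D-2$ successive links at height $H$, leading from column $J_{i-1}+1$ to column $J_i-1$;
\item for each \emph{internal} junction $J_i$, that is, for $0<i<k$, a bridge at height $H$ \emph{over} $J_i$, from column $J_i-1$ to column $J_i+1$.
\end{itemize}
We also regard each lane as a Boolean variable. A gadget is placed at a column $c$ and has an associated clause. Its lanes are listed below from bottom to top (see Figure~\ref{fig}).

\begin{description}
\item[Stop, with clause $\neg A$.] The last junction of $A$ is $c$. Add links at height $H_A$ from column $c-1$ to $c$, and from $c$ to $c+1$.
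\item[Branch, with clause $A\vee N$.] Lane $A$ has an internal junction at $c$, and the first junction of $N$ is $c-1$. Let $v$ be the first long vertex of $N$. Move its left endpoint to $(c-1,H_A-2)$.
\item[Jump, with clause $\neg S\vee N$.] The last junction of $S$ is $c+2$, lane $A$ has an internal junction at $c+1$, and the first junction of $N$ is $c$. Let $u$ be the last long vertex of $S$, and let $v$ be the first long vertex of $N$. Delete the last link of $S$ and the first link of $N$. Move the left endpoint of $v$ to $(c,H_S+1)$, and the right endpoint of $u$ to $(c+2,H_N-1)$.
\item[Gate, with clause $\neg S\vee\neg W\vee E\vee N$.] This is a jump in which $A$ is replaced by two lanes $W$ and $E$ of equal height. The last junction of $W$ is $c$, and the first junction of $E$ is $c+2$. Add bridges at their height over $c$ and over $c+2$.
\end{description}

\begin{figure}[ht]
\centering
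\begin{tikzpicture}[x=0.65cm,y=0.13cm,font=\small]
\foreach \x in {-3,...,5} \draw[gray!30] (\x,6)--(\x,34);
\node at (0,4) {$c$};
\node at (-3.6,10) {$A$}; \node at (5.6,20) {$N$};
\draw[red,thick] (-3,8)--(0,12) (0,8)--(3,12) (-1,8)--(2,22) (2,18)--(5,22);
\draw[thick] (-2,11)--(-1,9) (-1,11)--(1,9) (1,11)--(2,9)
 (0,21)--(1,19) (1,21)--(3,19) (3,21)--(4,19);
\node[red] at (1.2,15) {$v$};
\begin{scope}[shift={(12,0)}]
\foreach \x in {-4,...,6} \draw[gray!30] (\x,6)--(\x,34);
\node at (0,4) {$c$};
\node at (-4.6,10) {$S$}; \node at (-3.6,20) {$W$};
\node at (5.6,20) {$E$}; \node at (6.6,30) {$N$};
\draw[red,thick] (-4,8)--(-1,12) (-1,8)--(2,29) (-3,18)--(0,22)
 (2,18)--(5,22) (0,11)--(3,32) (3,28)--(6,32);
\draw[thick] (-3,11)--(-2,9) (-2,11)--(0,9) (-2,21)--(-1,19) (-1,21)--(1,19)
 (1,21)--(3,19) (3,21)--(4,19) (2,31)--(4,29) (4,31)--(5,29);
\node[red] at (1.1,26) {$u$}; \node[red] at (0.9,14) {$v$};
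\end{scope}
\end{tikzpicture}
\caption{A branch and a gate for $d=2$. Each segment joins the two endpoints of a vertex, and long vertices are red. Two vertices that share exactly one column are adjacent when the later one starts no higher than the earlier one ends.}
\label{fig}
\end{figure}

A \emph{system} consists of the frame, some lanes and some gadgets, subject to three conditions.
\begin{enumerate}
\item[(S1)] Lanes of equal height form a sequence in which successive lanes are the $W$ and $E$ of a gate.
\item[(S2)] The columns of distinct gadgets differ by at least $10D$.
\item[(S3)] Within $5D$ columns of a gadget, no other lane is present at a height between those of the gadget's lowest and highest lanes.
\end{enumerate}
The \emph{formula} of the system is the conjunction of the clauses of its gadgets.

Let $t$ be a long vertex from column $j$ to column $j'$ in a lane of height $H$. We write $t^+$ for the vertex that starts at $(j+1,H+1)$, and $t^-$ for the vertex that ends at $(j'-1,H-1)$. Normally these are the first and last links of its chain. In a jump or a gate, $u^-$ and $v^+$ do not exist, and for $d=2$ we have $u^+=v$ and $v^-=u$.

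\begin{lemma}\label{lem:sound}
If the graph of a system has a $d$-representation, then its formula is satisfiable.
\end{lemma}

\begin{proof}
Say that a long vertex $t$ of a lane \emph{starts low} if $\lambda(t)<\lambda(t^+)$, and \emph{ends low} if $\rho(t)\leq\rho(t^-)$. We repeatedly use the following consequence of Lemma~\ref{lem:frame}(a),(b). If $a$ and $b$ are the first and last of a sequence of disjoint inner vertices, each starting in the column where the previous one ends, and the intermediate ones are links or bridges, then $\rho(a)<\lambda(b)$.

Suppose that $t$ starts low, in column $j$. By Lemma~\ref{lem:frame}(c), $t^+$ does not cover $e_{j+1}(t)$. A link of the chain from column $i$ to column $i+1$ covers $e_i(t)$ or $e_{i+1}(t)$, and successive links cannot cover the same end. By induction,
\begin{equation}\label{eq:chain}
\text{each link of the chain, from column $i$ to column $i+1$, covers $e_{i+1}(t)$.}
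\end{equation}
If the chain is complete, then $t$ ends low by Lemma~\ref{lem:frame}(c). Next, if $t$ ends low and $t'$ is the next long vertex of the lane, then the bridge between their chains gives
\[
\lambda(t')\leq\rho(t)\leq\rho(t^-)<\lambda(t'^+),
\]
so $t'$ starts low.

Set a lane to true if its last long vertex starts low. By the above, a lane is true as soon as one of its long vertices starts low, or one other than the last ends low. We check each clause.

\emph{Stop.} If $A$ is true, its last long vertex $t$ ends low. Let $b$ be the second added link, which is adjacent to $t$. Then $\rho(t)\leq\rho(t^-)<\lambda(b)\leq\rho(t)$, a contradiction.

\emph{Branch.} Suppose that $N$ is false, so that $\lambda(v^+)\leq\lambda(v)$. Let $t$ and $t'$ be the long vertices of $A$ that end and start in column $c$. Since $t$ is not adjacent to $v^+$, and $v$ is adjacent to $t^-$,
\[
\lambda(t')\leq\rho(t)<\lambda(v^+)\leq\lambda(v)\leq\rho(t^-)<\lambda(t'^+).
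\]
So $t'$ starts low and $A$ is true.

\emph{Jump and gate.} Suppose that $S$ is true and $N$ is false. Then $u$ starts low and $v$ does not end low. We claim that $v$ does not cover $e_c(u)$. For $d=2$ this follows from Lemma~\ref{lem:frame}(c), as $v=u^+$. For $d\geq 3$, the last remaining link of $S$ covers $e_c(u)$ by~\eqref{eq:chain}, and it is not adjacent to $v$. Symmetrically, $u$ does not cover $e_{c+2}(v)$. Hence $\rho(u)\leq\lambda(v)$ by Lemma~\ref{lem:frame}(d).

In a jump, let $t$ and $t'$ be the long vertices of $A$ that end and start in column $c+1$. Then
\[
\lambda(v)\leq\rho(t^-)<\lambda(t'^+)\leq\rho(u),
\]
a contradiction. In a gate, suppose also that $W$ is true and $E$ is false. Then the last long vertex $t$ of $W$ ends low, and the first long vertex $t'$ of $E$ does not start low. Using the two added bridges, we obtain
\[
\lambda(v)\leq\rho(t)\leq\rho(t^-)<\lambda(t'^+)\leq\lambda(t')\leq\rho(u),
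\]
again a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If the formula of a system is satisfiable, then its graph has a $d$-representation.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and a sufficiently small $\varepsilon>0$. The piece \emph{in gap $g$ at level $y$} is $[g+\varepsilon y,\,g+1+\varepsilon y]$. Pieces in the same gap meet, and pieces whose gaps differ by at least two do not. A piece in gap $g$ at level $y$ meets a piece in gap $g+1$ at level $y'$ if and only if $y'\leq y$.

A vertex from column $j$ to column $j'$ \emph{crosses} the gaps $j,\dots,j'-1$. We assign pieces as follows.
\begin{itemize}
\item The post $p_j$ gets $[j-\frac12+\varepsilon j,\,j+\frac12+\varepsilon j]$.
\item A link or bridge at height $H$ gets a piece in each gap $g$ that it crosses, at level $H+g/(2n+2)$.
\item A long vertex starting in column $j$ gets pieces in the $d$ gaps $j,j+2,\dots,j+D-1$. Their level is $-M$ for $f_j$ and $M$ for the vertices $f'_i$. In a lane of height $H$, it is $H-2$ if the lane is true, and $H+2$ if it is false.
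\end{itemize}
We then make the following exceptions.
\begin{itemize}
\item In a branch, put the first piece of $v$ at level $H_A-1$. If $N$ is false, so that $A$ is true, put the piece of $v^+$ at that level too. In this case, also give $v^+$ and the link of $A$ starting in column $c+1$ a common extra piece, far from all others.
\item In a jump or a gate, put the first piece of $v$ at level $H_S+1$, and the last piece of $u$ at level $H_N-1$. However, if $S$ is true and $N$ is false, then the gadget is a gate, and we place both pieces at one common level instead. This level is $H_W+2$ if $W$ is false. Otherwise $E$ is true, and it is $H_W-2$.
\end{itemize}
Every vertex has at most $d$ pieces, and they are pairwise disjoint. The pieces of posts are pairwise disjoint, and that of $p_j$ meets exactly the pieces in gaps $j-1$ and $j$. So all adjacencies of posts are correct. Two other vertices that share no column have no pieces that meet. Two cases remain.

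\medskip\noindent\emph{Case 1: $a$ ends in the column where $b$ starts.} Apart from the pair with an extra piece, which is adjacent, we must show that $a$ and $b$ are adjacent exactly when the first piece of $b$ is at a level no higher than the last piece of $a$.

Suppose that neither piece is exceptional. If the two vertices belong to different heights, both conditions say that $b$ belongs to the lower one. At equal heights there are three possibilities. Successive links or bridges are nonadjacent, and their levels increase. Successive long vertices are adjacent, and their levels are equal. Finally, the last long vertex of a stopped lane is adjacent to the second added link, and its level is $H+2$ because the lane is false.

An exceptional piece and the corresponding endpoint both stay within $2$ of the range of heights of their gadget. By (S3), it suffices to compare them with vertices of the gadget's own lanes.

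In a branch, the only such vertex ending in column $c-1$ is a link of $A$. It is adjacent to $v$, and its level exceeds $H_A-1$. Now suppose that the piece of $v^+$ was moved. The only such vertex ending in column $c$ is a long vertex of $A$, which is not adjacent to $v^+$ and has level $H_A-2$. Two such vertices start in column $c+1$. One is the link that shares the extra piece. The other belongs to $N$, is not adjacent to $v^+$, and has a higher level.

In a jump or a gate, two such vertices end in column $c$. One is the last link or bridge of $S$. It is not adjacent to $v$, and its level is lower than that of the first piece of $v$. The other is a link of $A$ or the last long vertex of $W$. It is adjacent to $v$, and in each case above its level is at least that of the first piece of $v$. Symmetrically, two such vertices start in column $c+2$. The one in $N$ is not adjacent to $u$ and has a higher level than the last piece of $u$. The one in $A$ or $E$ is adjacent to $u$, and its level is at most that of the last piece of $u$.

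\medskip\noindent\emph{Case 2: the two vertices cross a common gap.} They are adjacent, so we must find two pieces that meet. They have pieces in a common gap if neither is long, or if one is a bridge. If they do not, then one is a long vertex $t$, and the other is a link or a long vertex with a piece in a gap $g$ that $t$ crosses but skips. When both are long, either can play the role of $t$. Let $y$ be the level of that piece, and let $y_1,y_2$ be the levels of $t$ in gaps $g-1$ and $g+1$. The piece meets $t$ unless $y_1<y<y_2$. This settles all cases with $y_1=y_2$.

For a link, it remains to consider $t=v$ and $g=c$ in a branch, and $(t,g)=(u,c)$ or $(v,c+1)$ in a jump or a gate. By (S3), a link with $y_1<y<y_2$ would belong to a lane of the gadget. The only link of those lanes in the gaps concerned is $v^+$ in a branch. It meets the first piece of $v$ if $N$ is false, and the second piece if $N$ is true.

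By (S2), the only remaining pair of long vertices is $u,v$ in a jump or a gate. If $S$ is false, the piece of $u$ in gap $c-1$ has level $H_S+2$ and meets the first piece of $v$. If $N$ is true, the piece of $v$ in gap $c+2$ has level $H_N-2$ and meets the last piece of $u$. Otherwise the first piece of $v$ and the last piece of $u$ have equal levels in consecutive gaps, so they meet.
\end{proof}

\subsection*{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varphi$ be a formula in conjunctive normal form with three literals per clause. We build a system from left to right. Each gadget is placed at the first suitable column at least $10D$ beyond the previous one, and the running lanes are prolonged as needed. During the construction heights are rational, so a new lane can be inserted immediately above any given lane. At the end, we replace the heights by positive multiples of $10$ in the same order, and add a sufficiently large frame.

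The \emph{phase} of a lane is the residue of its junctions modulo $D$. Insert an auxiliary lane with two long vertices immediately above a lane $S$, and let $S$ jump over it. This replaces $S$ by a lane whose phase is smaller by $2$, in the same position relative to the other running lanes. Since $D$ is odd, fewer than $D$ such steps give any desired phase. After this adjustment, the lane can jump over the next running lane above it, or enter a gate with that lane as $W$.

In each jump, $S$ has no other negative occurrence in the formula. Also, $N$ will have no other positive occurrence, because we branch only from lanes that have not been replaced. So identifying $S$ with $N$ preserves satisfiability, and we give them the same name.

Start with one lane for each literal, with the lanes of $x$ and $\bar x$ next to each other. Process each clause $\ell_1\vee\ell_2\vee\ell_3$ as follows. For $i=1,2,3$, branch a new lane $B_i$ off the lane of $\ell_i$, and let it jump until it is above all other running lanes. Apply a gate with $S=B_2$ and $W=B_3$, and stop its lane $N$. Then apply a gate to $B_1$ and the lane $E$ of the first gate, and stop both new lanes. After removing the stopped variables, the resulting clauses are
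\[
\ell_i\vee B_i\quad(i=1,2,3),\qquad \neg B_2\vee\neg B_3\vee E,\qquad \neg B_1\vee\neg E.
\]
They can be satisfied exactly when one of the three literal lanes is true.

After the last clause, apply a gate to the lanes of $x$ and $\bar x$ for each variable $x$, and stop both new lanes. This says that the two literal lanes are not both true. The formula of the system is therefore satisfiable if and only if $\varphi$ is. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this holds if and only if the graph of the system has a $d$-representation. The graph is an interval graph and is constructed in polynomial time.

Finally, we can test in polynomial time whether the graph contains an induced $K_{1,2d+1}$. If it does, it has no $d$-representation, and we output the fixed graph of Theorem~\ref{thm:lower} instead. So the output is always $K_{1,2d+1}$-free.
\end{proof}

\section{Concluding remarks}\label{sec:end}

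For disjoint unit intervals, the claw number of an interval graph determines the number of intervals needed per vertex up to an additive error of one. By Corollary~\ref{cor}, this uncertainty is present for every claw number at least three. By Theorem~\ref{thm:hard}, for no $d\geq 2$ can the interval graphs with a $d$-representation be described by finitely many forbidden induced subgraphs, unless $\mathrm{P}=\mathrm{NP}$. They cannot be described by any obstructions verifiable in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$.

Two questions remain. Our reduction uses vertices that are centers of an induced $K_{1,2d}$, and we do not know whether recognition stays NP-complete on $K_{1,2d}$-free interval graphs. Also, the graphs of Theorem~\ref{thm:lower} come from Ramsey's theorem, and it would be interesting to find small explicit ones, already for $d=2$.

\end{document}
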